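\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ps}[1]{[\![#1]\!]}
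\newcommand{\ls}[1]{(\!(#1)\!)}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title{Wall-crossing for elliptic genus via constant terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  H.~Liu proved that the two fixed divisors of a master space have the
  same equivariant elliptic genus at a root of unity, under a
  congruence condition on the remaining fixed components. We give a
  short proof using formal power series. The constant term of the
  elliptic genus of the master space is a sum of diagonals of
  two-variable series, and the theorem follows by reversing the
  $\bC^\times$-action. No residues or complex analysis are needed.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}

Fix formal variables $q$ and $y$, and put\footnote{In
  \cite[\S 1.1]{Liu}, $\vartheta$ is printed with
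  $\phi(qz)\phi(qz^{-1})$. Our normalization is the one used in the
  computations of that paper, e.g.\ in \cite[\S 1.2, \S 1.3, Example
  2.5]{Liu}.}
\[ \phi(z) \coloneqq \prod_{n>0} (1 - q^n z), \qquad
   \vartheta(z) \coloneqq (1 - z^{-1})\phi(z)\phi(z^{-1}). \]
For a vector bundle $\cE$, write $\Phi(\cE)$ and $\Theta(\cE)$ for the
products of $\phi$ and of $\vartheta$ over its Chern roots. A smooth
proper complex scheme $X$ with an action of a torus $\sT$ has the
equivariant {\it elliptic genus} \cite{Krichever,Hoehn}
\[ \sE_{-y}(X) \coloneqq \chi(X, \se_X) \in K_\sT(\pt)[y^{\pm 1}]\ps{q},
   \qquad
   \se_X \coloneqq \frac{\Theta(y\cT_X)}{\Phi(\cT_X)\Phi(\cT_X^\vee)}. \]

\subsection{}
\label{sec:setup}

Let $\sS \coloneqq \bC^\times$ have coordinate $s$. As in
\cite[\S 1.5]{Liu}, a {\it $\sT$-equivariant master space} is a smooth
proper $(\sT \times \sS)$-scheme $M$ together with a $\sT$-invariant
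decomposition
\[ M^\sS = Z_+ \sqcup Z_- \sqcup Z_0, \]
in which $Z_\pm$ is a divisor whose normal bundle has $\sS$-weight
$s^{\pm 1}$, and $Z_0$ is proper. Liu also allows $M$ to be a
Deligne--Mumford stack which is proper only in a weak sense. That case
is covered in \S\ref{sec:general}.

\subsection{}

\begin{theorem}[Main theorem, {\cite[Theorem 1.6]{Liu}}] \label{thm:main}
  Assume that the normal bundle of $Z_0$, restricted to $Z_0^\sT$, has
  no $\sS$-weights other than $s$ and $s^{-1}$, and that on each
  component of $Z_0^\sT$ their multiplicities are congruent modulo an
  integer $N > 0$. If $\zeta^N = 1$ and $\zeta \neq 1$, then
  \[ \sE_{-\zeta}(Z_+) = \sE_{-\zeta}(Z_-). \]
\end{theorem}

\subsection{}

We prove this in \S\ref{sec:proof} by computing the coefficient of
$s^0$ in $\sE_{-y}(M)$. Let $F \subset M^\sS$ be a component whose
normal weights $s^{\pm 1}$ have multiplicities $r_\pm(F)$. In the
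variables
\[ u = s, \qquad v = q/s, \]
its contribution to the localization formula is $y^{-r_+(F)}$ times an
ordinary power series, and the coefficient of $s^0$ in such a series
is its {\it diagonal}. Reversing the $\sS$-action exchanges $r_+$ with
$r_-$ and $u$ with $v$, so it preserves the diagonal. If $F$ is a
divisor, the diagonal does not depend on the normal bundle. These two
observations give, for all $y$,
\begin{equation} \label{eq:WCF}
  (1 - y^{-1})\, \delta \cdot \big(\sE_{-y}(Z_+) - \sE_{-y}(Z_-)\big)
  = \sum_{F \subset Z_0} \big(y^{-r_+(F)} - y^{-r_-(F)}\big) A_F,
\end{equation}
where $\delta = 1 + O(q)$ and $A_F$ are the explicit series
\eqref{eq:A}. Theorem~\ref{thm:main} can be read off from this
formula.

\subsection{}

The only earlier proof of Theorem~\ref{thm:main} known to us is
\cite[\S 2]{Liu}. After localizing with respect to $\sT \times \sS$,
it has three stages. A residue map is constructed by contour
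integration, with $\sT$-weights and Chern roots treated as complex
numbers near $1$. The residues along $Z_\pm$ are evaluated, and the
$\sT$-localization is undone. Finally, at $y = \zeta$, the integrand
along $Z_0$ is descended to the elliptic curve $\bC^\times/q^\bZ$,
where the residue theorem applies.

From that proof we keep the idea of localizing $\sE_{-y}(M)$, and the
quasi-periodicity of $\vartheta$, which enters as the elementary
identity \eqref{eq:one-factor}. The three stages are replaced by a
single expansion, the same for every fixed component. There is no
residue to evaluate, no pole to locate, no question of convergence,
and, for proper $M$, no $\sT$-localization. The computation takes
place in integral K-theory, and $y$ stays formal until the last line.
The virtual chiral analogue \cite[Theorem 6.6]{Liu} is a separate
statement, which we do not treat.

\subsection{}

Several of the ideas we use are classical. Comparing a fixed point
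formula at $s = 0$ and $s = \infty$ is the method of
Atiyah--Hirzebruch \cite{AH} and Kosniowski \cite{Kosniowski}, and at
$q = 0$ our Proposition~\ref{prop:constant-term} reduces to their
fixed point identity for the $\chi_y$ genus. For higher powers of $q$
the limits do not exist (see e.g.\ \cite[\S 1]{WaelderSurvey}), so we
take constant terms instead, as in the proof by
Duistermaat--Guillemin--Meinrenken--Wu \cite{DGMW} that quantization
commutes with reduction for circle actions. The variables with
$uv = q$ are the usual coordinates near the node of the Tate curve.

Invariance of elliptic genus under classical flops is due to Totaro
\cite{Totaro}, and under crepant birational maps to Borisov--Libgober
\cite{BL}; Waelder \cite{Waelder} gave an equivariant change of
variables formula. These works rely on elliptic rigidity or on the
theory of elliptic functions, and are not used here.

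\subsection{Notation}

Schemes and stacks are separated and of finite type over $\bC$. We
write $K_\sT(X)$ for the Grothendieck group of equivariant coherent
sheaves, $\wedge_{-1}^\bullet \coloneqq \sum_i (-1)^i \wedge^i$, and
$K_\sT(\pt)_\loc$ for the ring obtained from $K_\sT(\pt)$ by inverting
$1 - w$ for all characters $w \neq 1$. A symmetric Laurent polynomial
in the Chern roots of $\cE$ means the corresponding polynomial in the
exterior powers of $\cE$ and $\cE^\vee$. Formal Laurent series over
$R$ are denoted $R\ls{s}$. The Euler characteristic $\chi$, and the
operation $[s^0]$ of taking the coefficient of $s^0$, act on series
term by term.

\section{Constant terms and proof of the main theorem}
\label{sec:proof}

\subsection{}
\label{sec:localization}

Throughout, $F$ ranges over the connected components of $M^\sS$, and
$\cN_F$ is the normal bundle. Each $F \subset Z_0$ contains a
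$\sT$-fixed point, because an orbit of minimal dimension is both
proper and affine. Multiplicities of $\sS$-weights are constant along
$F$. So the hypotheses of Theorem~\ref{thm:main} hold on all of $Z_0$,
and for every $F \subset M^\sS$ we may write
\[ \cN_F = s\,\cE_+ \oplus s^{-1}\cE_-, \qquad r_\pm(F) \coloneqq \rank \cE_\pm, \]
with $\cE_\pm$ being $\sT$-equivariant bundles on $F$.

The only outside result we need is the localization formula for $\sS$
\cite{Thomason92}: for any equivariant vector bundle $\cV$ on $M$,
\begin{equation} \label{eq:localization}
  \chi(M, \cV) = \sum_F \chi\left(F, \frac{\cV|_F}{\wedge_{-1}^\bullet \cN_F^\vee}\right)
  \quad \text{in } K_\sT(\pt)\ls{s}.
\end{equation}
The denominator is invertible in $K_\sT(F)\ls{s}$ since its lowest
coefficient is, up to sign, a line bundle. (The standard derivation is
recalled in \S\ref{sec:general}.) Applying \eqref{eq:localization} to
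the coefficients of $\se_M$, and using $\cT_M|_F = \cT_F \oplus \cN_F$,
we get
\begin{equation} \label{eq:localized-genus}
  \sE_{-y}(M) = \sum_F \chi\left(F, \se_F \, \frac{\Theta(y\cN_F)}{\Theta(\cN_F)}\right)
  \quad \text{in } K_\sT(\pt)[y^{\pm 1}]\ls{s}\ps{q}.
\end{equation}

\subsection{}

For any ring $R$, the substitution $(u, v) = (s, q/s)$ sends $u^iv^j$
to $s^{i-j}q^j$ and defines a ring homomorphism
$R\ps{u,v} \to R\ls{s}\ps{q}$. If $f = \sum f_{ij}u^iv^j$, then
\begin{equation} \label{eq:diag}
  [s^0]\, f(s, q/s) = \sum_i f_{ii}\, q^i \eqqcolon \diag f.
\end{equation}
We will apply this to products of the series
\[ \psi(u, v) \coloneqq \prod_{n \ge 0}
   \frac{\big(1 - yu(uv)^n\big)\big(1 - y^{-1}v(uv)^n\big)}
        {\big(1 - u(uv)^n\big)\big(1 - v(uv)^n\big)}
   \in \bZ[y^{\pm 1}]\ps{u,v}. \]
Namely, with $a$ and $b$ running over the Chern roots of $\cE_+$ and
$\cE_-$ respectively, set
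\[ \Psi_F(u, v) \coloneqq \prod_a \psi(ua, va^{-1}) \prod_b \psi(vb, ub^{-1})
   \in K_\sT(F)[y^{\pm 1}]\ps{u,v}, \]
and define
\begin{equation} \label{eq:A}
  A_F \coloneqq \chi(F, \se_F \cdot \diag \Psi_F), \qquad
  \delta \coloneqq \diag \psi = 1 + O(q).
\end{equation}
Both are power series in $q$ whose coefficients are Laurent
polynomials in $y$.

\subsection{}

\begin{proposition} \label{prop:constant-term}
  We have
  \[ \sum_F y^{-r_+(F)} A_F = [s^0]\, \sE_{-y}(M) = \sum_F y^{-r_-(F)} A_F. \]
\end{proposition}

\begin{proof}
  Comparing the defining products factor by factor,
  \[ \frac{\vartheta(yz)}{\vartheta(z)} = \psi(qz, z^{-1}) = y^{-1}\psi(z, qz^{-1}). \]
  The two products on the right differ in just one factor, for which
  \begin{equation} \label{eq:one-factor}
    \frac{1 - y^{-1}z^{-1}}{1 - z^{-1}} = y^{-1}\,\frac{1 - yz}{1 - z}.
  \end{equation}
  Use the first product for the roots $z = s^{-1}b$ of $\cN_F$, and
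  the second for the roots $z = sa$. This gives
  \[ \frac{\Theta(y\cN_F)}{\Theta(\cN_F)} = y^{-r_+(F)}\, \Psi_F(s, q/s)
     \quad \text{in } K_\sT(F)[y^{\pm 1}]\ls{s}\ps{q}. \]
  The first equality of the proposition now follows from
  \eqref{eq:localized-genus} and \eqref{eq:diag}.

  The second equality is the first one for the inverse $\sS$-action.
  Indeed, inverting the action replaces $s$ by $s^{-1}$ in the
  $q$-coefficients of $\sE_{-y}(M)$. These are Laurent polynomials in
  $s$, as $M$ is proper, so their constant terms are unchanged. It
  also exchanges $\cE_+$ and $\cE_-$. Hence $r_+(F)$ becomes $r_-(F)$,
  and $\Psi_F(u,v)$ becomes $\Psi_F(v,u)$, which has the same
  diagonal.
\end{proof}

\subsection{}
\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $F$ be a component of $Z_+$ or $Z_-$. Then $\Psi_F$ is
  $\psi(u\cL, v\cL^{-1})$ or $\psi(v\cL, u\cL^{-1})$ for a line bundle
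  $\cL$, and $\cL$ cancels from every term $u^iv^i$. So
  $\diag \Psi_F = \delta$ and $A_F = \delta \cdot \sE_{-y}(F)$. Since
  $(r_+, r_-)$ is $(1,0)$ on $Z_+$ and $(0,1)$ on $Z_-$, subtracting
  the two sums in Proposition~\ref{prop:constant-term} gives
  \eqref{eq:WCF}.

  Now put $y = \zeta$. Each term on the right of \eqref{eq:WCF}
  vanishes, because $r_+(F) \equiv r_-(F) \bmod N$ on $Z_0$. On the
  left, $(1 - \zeta^{-1})\,\delta|_{y=\zeta}$ is a unit of
  $\bC\ps{q}$.
\end{proof}

\subsection{}

\begin{example}[Projective space]
  Formula \eqref{eq:WCF} was obtained without the congruence
  condition. Let $V$ be a $\sT$-representation of dimension $n > 0$
  and take $M = \bP(s^{-1}V \oplus \bC)$. Then $Z_+ = \bP(V)$, the
  divisor $Z_-$ is empty, and $Z_0$ is a point with $\cE_+ = 0$ and
  $\cE_- = V$. Therefore
  \begin{align*}
    \sE_{-y}(\bP(V))
    &= \frac{1 - y^{-n}}{1 - y^{-1}} \cdot
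       \frac{\diag \prod_b \psi(vb, ub^{-1})}{\diag \psi} \\
    &= \frac{1 - y^{-n}}{1 - y^{-1}}
       \Big(1 + (1 - y)(1 - y^{-1})(V \otimes V^\vee - 1)\,q + O(q^2)\Big).
  \end{align*}
  For $\bP^2$ with trivial $\sT$, the coefficient of $q$ is
  $8(1 - y)(1 - y^{-3})$, in agreement with a direct Riemann--Roch
  computation.
\end{example}

\section{The version for stacks and non-proper spaces}
\label{sec:general}

\subsection{}

Put $\sG \coloneqq \sT \times \sS$. In \cite[\S 1.5, Remark 2.8]{Liu},
the master space $M$ may also be a smooth Deligne--Mumford stack, with
$Z_\pm$ schemes and $Z_0$ proper, such that
\begin{equation} \label{eq:weakly-proper}
  M^{\sT_w} \text{ is proper for every character } w \text{ of } \sG
  \text{ with } w|_\sS \neq 1.
\end{equation}
Here $\sT_w$ is the identity component of $\ker w$. The case $w = s$
says that $M^\sT$ is proper, so $\sE_{-y}(Z_\pm)$ is defined by
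$\sT$-localization, with coefficients in $K_\sT(\pt)_\loc$.

The proof in \S\ref{sec:proof} used two global facts about $M$: the
formula \eqref{eq:localization}, and that $\chi(M, \cV)$ is a Laurent
polynomial in $s$. We check both in this setting. The arguments are
standard and do not involve elliptic genus.

Fixed loci have their usual meaning for stacks \cite[\S 5.4]{AHR},
\cite[Appendix A]{AKLPR}. The fixed locus of a torus in $M$ is a
smooth closed substack, lying over the fixed points of the coarse
space, on which a finite cover of the torus acts trivially. We pass to
such covers without comment; this only adjoins roots of $s$ and of the
$\sT$-weights. Classes such as $\se_F$ and $\Psi_F$ are formed in the
Grothendieck ring of vector bundles, which acts on $K_\sT(F)$.

\subsection{}

For a subtorus $\sH \subset \sG$, let $\Sigma_\sH \subset K_\sG(\pt)$
be the multiplicative set generated by the elements $1 - w$ with
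$w|_\sH \neq 1$.

\begin{lemma}[Concentration] \label{lem:concentration}
  For a Deligne--Mumford stack $X$ with an action of a torus $\sG$,
  the pushforward $K_\sG(X^\sH) \to K_\sG(X)$ becomes an isomorphism
  after inverting $\Sigma_\sH$.
\end{lemma}

\begin{proof}
  We repeat Thomason's argument for algebraic spaces
  \cite[Th\'eor\`eme 2.1]{Thomason92}. By Quillen's localization
  sequence, it is enough to show that the K-groups, in all degrees, of
  equivariant coherent sheaves on $U \coloneqq X \setminus X^\sH$ are
  $\Sigma_\sH$-torsion. By d\'evissage and Noetherian induction, we
  may assume $U$ is reduced and shrink it to any non-empty invariant
  open substack.

  The generic slice theorem \cite[Proposition 4.10]{Thomason86} says
  that a non-empty reduced algebraic space with $\sG$-action has a
  non-empty invariant open subspace $\sG/\sG' \times U_0$, where
  $\sG'$ is a closed subgroup and $\sG$ acts trivially on $U_0$. So we
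  may assume that the coarse space of $U$ has this form. It has no
  $\sH$-fixed points, so some character $w$ of $\sG/\sG'$ is
  non-trivial on $\sH$. Viewed as an invertible function on $U$, it
  gives an equivariant isomorphism $w \otimes \cO_U \cong \cO_U$.
  Hence $1 - w$ acts by zero.
\end{proof}

For an invariant closed substack $X \subset M$, the locus $X^\sG$ is
proper, and $\chi(X, -)$ is defined by inverting the pushforward from
$X^\sG$. This map is $K_\sG(\pt)$-linear, commutes with pushforward
along closed embeddings, and is the ordinary Euler characteristic if
$X$ is proper. For a component $F \subset M^\sS$, it is the $s$-linear
extension of the $\sT$-localized Euler characteristic
$K_\sT(F) \to K_\sT(\pt)_\loc$.

\subsection{}

\begin{lemma} \label{lem:general}
  Assume \eqref{eq:weakly-proper}, and let $\cV$ be an equivariant
  vector bundle on $M$. Then
  $\chi(M, \cV) \in K_\sT(\pt)_\loc[s^{\pm 1}]$, and
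  \eqref{eq:localization} holds in $K_\sT(\pt)_\loc\ls{s}$.
\end{lemma}

The first claim is the pole cancellation principle of
\cite[Proposition 3.2]{Arbesfeld} and \cite[Lemma 2.9]{Liu}, which we
reprove.

\begin{proof}
  Write $\chi(M, \cV)$ as a fraction in lowest terms over the unique
  factorization domain $K_\sG(\pt)$, with denominator $g$. Whenever
  $M^\sH$ is proper, Lemma~\ref{lem:concentration} shows that $g$
  divides an element of $\Sigma_\sH$. Taking $\sH = \sG$, each prime
  factor of $g$ divides $1 - w$ for some $w \neq 1$. If
  $w|_\sS \neq 1$, then taking $\sH = \sT_w$, the same prime divides
  $1 - w'$ for a character $w'$ linearly independent of $w$. This is
  impossible, since $1 - w$ and $1 - w'$ have no integer prime factor
  and their common zero locus has codimension two. So $w$ is a
  $\sT$-weight, which proves the first claim.

  For the second, Lemma~\ref{lem:concentration} with $\sH = \sS$ gives
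  $m \in \Sigma_\sS$ and classes $\cG_F \in K_\sT(F)[s^{\pm 1}]$ whose
  pushforwards to $M$ sum to $m\cV$. Taking Euler characteristics, and
  restricting to $F$ with the self-intersection formula, we obtain
  \[ m\,\chi(M, \cV) = \sum_F \chi(F, \cG_F), \qquad
     m\,\cV|_F = \wedge_{-1}^\bullet \cN_F^\vee \cdot \cG_F. \]
  Each factor of $m$ has the form $1 - ts^k$, with $t$ a $\sT$-weight
  and $k \neq 0$, so $m$ is a unit of $K_\sT(\pt)\ls{s}$. Eliminating
  $\cG_F$ and cancelling $m$ gives \eqref{eq:localization}.
\end{proof}

\subsection{}

By Lemma~\ref{lem:general}, the argument of
\S\S\ref{sec:localization}--\ref{sec:conclusion} applies with
$K_\sT(\pt)_\loc$ in place of $K_\sT(\pt)$. The $\sT$-fixed point
needed in \S\ref{sec:localization} is found in the coarse space of the
proper stack $F \subset Z_0$. Thus \eqref{eq:WCF} and
Theorem~\ref{thm:main} also hold for smooth Deligne--Mumford master
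spaces satisfying \eqref{eq:weakly-proper}. \qed

\phantomsection
\end{document}
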